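# An Exact Tunneling Solution with Gravity in a Simple Landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Coleman–De Luccia equations in closed form, with full gravitational backreaction, for barriers whose vacuum positions, vacuum energies and height are prescribed. Each flank of the barrier is a gravitational counterpart of a linear or a quartic potential. The matching condition is at most quadratic, and the bounce and its action are elementary for any wall thickness. The bounce is unique and always exists for a de Sitter false vacuum. For Minkowski and anti-de Sitter false vacua we give the exact condition for its existence. The solution extends to polygonal flanks, whose actions converge to that of a linear–quadratic barrier with gravity.

---

A false vacuum decays by nucleating bubbles, at a rate per unit volume $Ae^{-B}$. The exponent $B$ is the difference in Euclidean action between an $O(4)$ symmetric bounce and the false vacuum [1]. In cosmology the bounce must be found together with the geometry it creates, as shown by Coleman and De Luccia (CdL) [2]. For general barrier parameters, $B$ is then known in the thin-wall limit [2,3] and for the homogeneous Hawking–Moss solution [4].

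Without gravity, one can do better by gluing solvable pieces. Duncan and Jensen solved the triangular barrier [5]. Dutta, Vaudrevange and Westphal [6] reduced the linear–quadratic barrier to one transcendental equation (see also [7]) and left gravity beyond the thin-wall limit open. Quartic pieces [8] and general polygons [9] followed.

With gravity, the triangle has been solved on a fixed de Sitter background with its leading backreaction [10]. Exact gravitational bounces have been obtained in reverse, by choosing a geometry [11] or a tunneling potential [12] and computing the potential that supports it. They are also known for some unbounded potentials without a barrier [13]. To our knowledge, the direct problem has not been solved exactly with gravity for a barrier with freely chosen vacua and height.

In this article we solve it. Let $\kappa=8\pi G$ and $\gamma=\sqrt{2\kappa/3}$. We put the top of the barrier at $\phi=0$ with height $V_T$. The false and true vacua lie at $\phi_+<0$ and $\phi_->0$, with energies $V_+>V_-$. On each flank we define $y=\gamma|\phi-\phi_\pm|$ and $d_\pm=\gamma|\phi_\pm|$, and take

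$$
V=V_\pm\cosh y+(V_T-V_\pm\cosh d_\pm)\times
\begin{cases}\sinh y/\sinh d_\pm & \text{(linear flank)},\\[2pt] \sinh^4(y/2)/\sinh^4(d_\pm/2) & \text{(quartic flank)}.\end{cases}\tag{1}
$$

The names describe the limit $\kappa\to0$. A linear flank ends in a kinked minimum whose energy may have either sign. A quartic flank, which we allow for $V_\pm\ge0$, ends in a smooth minimum where a slow-roll region can be attached. The five parameters are restricted only by

$$
V_T>V_\pm\cosh d_\pm,\qquad V_T\cosh d_\pm>V_\pm . \tag{2}
$$

These conditions ensure that both flanks rise strictly to the top, and they reduce to $V_T>V_\pm$ as $\kappa\to0$.

Each piece of Eq. (1) is separately known to be integrable. The first was solved in quantum cosmology by Garay, Halliwell and Mena Marugán [14]. The second was solved in Ref. [15], and its regular Euclidean solutions appear in Ref. [13]. What is new here is that the pieces can be joined into a bounce in closed form.

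With the metric $d\xi^2+\rho(\xi)^2d\Omega_3^2$, the field equations and the on-shell action are [2]

$$
\ddot\phi+3\frac{\dot\rho}{\rho}\dot\phi=\partial_\phi V,\qquad
\dot\rho^2=1+\frac{\kappa\rho^2}{3}\Big(\frac{\dot\phi^2}{2}-V\Big),\qquad
S_E=4\pi^2\!\int\! d\xi\,\Big(\rho^3V-\frac{3\rho}{\kappa}\Big).\tag{3}
$$

By a bounce we mean a $C^1$ solution in which $\phi\in[\phi_+,\phi_-]$ passes monotonically over the top. It starts at a regular pole on the true side. It ends at a second pole if $V_+>0$, and has $\rho\to\infty$, $\phi\to\phi_+$ if $V_+\le0$. As in Refs. [5,6], the field may rest in a kinked minimum, where it feels no force.

We cut the bounce at $\phi=0$ and orient each half so that $\xi$ increases towards the top. A half is *closed* if it begins at a pole, and *open* if it begins in the vacuum at $\rho=\infty$. Dropping the label $\pm$, we define

$$
h=\frac{\kappa V}{3},\qquad \ell=\frac{dh}{dy},\qquad X=\frac{\dot\rho}{\rho},\qquad Y=\frac{\dot y}{2},\qquad Z=\frac1\rho .
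$$

The subscripts $v$ and $T$ will denote values in the vacuum and at the top, and $M=(h_T-h_v\cosh d)^{1/2}$. Equations (3) become

$$
\dot X=-X^2-2Y^2-h,\qquad \dot Y=\ell-3XY,\qquad Z^2=X^2-Y^2+h. \tag{4}
$$

Since $d(\rho^3Y)/d\xi=\rho^3\ell$, a field that has started to move keeps $Y>0$ up to the top. Our aim is to find the values of $(X,Y)$ with which a half can arrive there.

We begin with the linear flank. Introduce the coordinate $t$ by $dt=2\rho\,d\xi$, and denote $t$-derivatives by primes. For any reference point $y_0$, set $z=y-y_0$ and

$$
Q=\rho^2\cosh z,\qquad P=\rho^2\sinh z .
$$

Equation (4) gives $(\rho^2e^{\pm z})'=\rho e^{\pm z}(X\pm Y)$ and $(\rho^2e^{\pm z})''=\tfrac12e^{\pm z}(\pm\ell-h)$. For any potential, therefore,

$$
\begin{aligned}
Q'&=\rho\,(X\cosh z+Y\sinh z), & Q''&=\tfrac12(\ell\sinh z-h\cosh z),\\
P'&=\rho\,(X\sinh z+Y\cosh z), & P''&=\tfrac12(\ell\cosh z-h\sinh z).
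\end{aligned}\tag{5}
$$

On a linear flank $h=h_0\cosh z+\ell_0\sinh z$, where $h_0$ and $\ell_0$ are the values at $y_0$. Hence $Q''=-h_0/2$ and $P''=\ell_0/2$ are constant.

Taking $y_0=0$, we see that $P/Q$ cannot tend to zero as $t\to-\infty$. So the field cannot leave the vacuum asymptotically, and must start from rest at a finite $t$. Let it do so from $y_0$, with $\rho^2=q_0$ and $\dot\rho=u$, and let $\tau$ be the elapsed $t$. Then

$$
Q=q_0+u\tau-\tfrac14h_0\tau^2,\qquad P=\tfrac14\ell_0\tau^2,\qquad u^2=1-h_0q_0. \tag{6}
$$

There are two possibilities. In a *pole start*, $q_0=0$, $u=1$ and $0\le y_0<d$. In a *vacuum start*, $y_0=0$, and the field rests in the vacuum until it leaves at $q_0>0$.

Let $x=d-y_0$. The top is reached when $P=Q\tanh x$, that is, when

$$
\tfrac14\ell_T\tau^2=(q_0+u\tau)\sinh x .
$$

This equation has exactly one positive root. Before that root $0<P<Q\tanh x$, so $\rho>0$ and the field stays on the flank. At the top, the identity $P'^2=\ell_0P$ reads

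$$
X\sinh x+Y\cosh x=M(x),\qquad M(x)^2\equiv\ell_0\sinh x=h_T-h_0\cosh x , \tag{7}
$$

where $M(d)=M$. Using $\tau=2\rho\sinh x/M(x)$ and $\rho Y=P'\cosh x-Q'\sinh x$, we also find

$$
Y=\frac{\ell_T\sinh x}{2M(x)}+\frac{q_0\sinh x}{\rho\tau}. \tag{8}
$$

For a pole start, we insert $\ell_0=\ell_T\cosh x-h_T\sinh x$ into Eq. (8) and obtain

$$
\coth x=\frac{\ell_T}{4Y^2}+\frac{h_T}{\ell_T}. \tag{9}
$$

As $x$ runs from $0$ to $d$, $Y$ thus increases from $0$ to $Y_*=\ell_T\sinh d/(2M)$. Vacuum starts have $Y>Y_*$ by Eq. (8). Together with Eq. (7), this shows that every half arrives on the curve $X=F(Y)$, where

$$
F(Y)=\begin{cases}\dfrac{\ell_T}{4Y}-\dfrac{h_T}{\ell_T}\,Y, & Y\le Y_*,\\[10pt] \dfrac{M-Y\cosh d}{\sinh d}, & Y\ge Y_* .\end{cases}\tag{10}
$$

The hyperbola is convex and has slope $-\coth x$, so the lines (7) are its tangents. Consequently

$$
F(Y)=\max_{0<x\le d}\frac{M(x)-Y\cosh x}{\sinh x}. \tag{11}
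$$

Conversely, each point of the curve with $Z^2>0$ comes from exactly one half. For $Y\le Y_*$ this follows from Eq. (9). For $Y>Y_*$, continue the parabolas $Q$ and $P$ backwards from the top with $y_0=0$. By Eq. (7), $P$ has a double zero, and Eq. (8) gives $q_0>0$ there.

It remains to decide which halves are open. On the straight part of the curve,

$$
\frac{Q'}{\rho}=\frac{M\cosh d-Y}{\sinh d},\qquad Z^2=\Big(\frac{Q'}{\rho}\Big)^2+h_v\cosh d .
$$

If $h_v>0$, then $Z^2>0$ for all $Y$. The vacuum region is a spherical cap, so the half is closed. If $h_v\le0$, then $Q'^2=1-h_vQ\ge1$, so $Q'$ keeps the sign of $u$. The half is open precisely when this sign is negative. The open halves are therefore those with $Y>Y_c$, where

$$
Y_c=M\cosh d+N\sinh d,\qquad X_c\equiv-F(Y_c)=M\sinh d+N\cosh d, \tag{12}
$$

and $N=(-h_v\cosh d)^{1/2}$.

We now turn to the quartic flank. It can be written as $h=h_v\cosh^4(y/2)+b\sinh^4(y/2)$, with $b=M^2/\sinh^4(d/2)-h_v$. Set $d\eta=d\xi/\rho$, $f=\rho\cosh(y/2)$ and $g=\rho\sinh(y/2)$. Equation (4) gives $(\rho e^{\pm y/2})_{\eta\eta}=\rho^3e^{\pm y/2}(Z^2-2h\pm\ell)$, which separates into

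$$
f_{\eta\eta}=f-2h_vf^3,\qquad g_{\eta\eta}=g+2bg^3 . \tag{13}
$$

The constraint says that the two first integrals agree:

$$
f_\eta^2-f^2+h_vf^4=g_\eta^2-g^2-bg^4\equiv E .
$$

At a pole, $E=0$. An open half requires $h_v=0$, and hence $b>0$. The equation for $f$ is then linear, so $\rho\le f$ can diverge only as $\eta\to-\infty$. A positive solution $g$ that exists on this half-line must decay, since otherwise the cubic term makes it blow up at finite $\eta$. So again $E=0$. There are no vacuum starts, because $g=g_\eta=0$ implies $g\equiv0$.

We define

$$
\alpha=\frac{f_\eta}{f}=\rho\Big(X+Y\tanh\frac y2\Big),\qquad \beta=\frac{g_\eta}{g}=\rho\Big(X+Y\coth\frac y2\Big).
$$

The condition $E=0$ reads $\alpha^2=1-h_vf^2$ and $\beta^2=1+bg^2$. Subtracting these relations at the top, we find another hyperbola,

$$
X=F(Y)=\frac{\ell_T}{4Y}-Y\coth d . \tag{14}
$$

Conversely, Eq. (14) implies $E(f^{-2}-g^{-2})=0$, so that $E=0$. The solutions with a pole at $y_0$ are, with $r=e^\eta$,

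$$
f=\frac{r\cosh(y_0/2)}{1+\frac14h_vr^2\cosh^2(y_0/2)},\qquad
g=\frac{r\sinh(y_0/2)}{1-\frac14b\,r^2\sinh^2(y_0/2)} . \tag{15}
$$

If $\alpha>-1$ at the top, they reproduce the data there for $r\cosh(y_0/2)=2f/(1+\alpha)$ and $r\sinh(y_0/2)=2g/(1+\beta)$. This gives

$$
\tanh\frac{y_0}{2}=\frac{1+\alpha}{1+\beta}\,\tanh\frac d2 . \tag{16}
$$

Since $\beta>\alpha$, we have $0<y_0<d$. The denominators in Eq. (15) stay positive for all smaller $r$, and $g/f$ is a fractional linear function of $r^2$. Thus $y$ rises monotonically from $y_0$ to $d$, and the half is closed.

The only alternative is $h_v=0$, $\alpha=-1$ and $\beta>1$. Going backwards, $f$ then grows like $e^{-\eta}$ while $g$ decays, so the half is open.

On the curve (14) one has identically $Z^2=(X+Y\tanh\frac d2)^2+h_v\cosh^2\frac d2$. For $h_v>0$, every $Y>0$ therefore gives a closed half. For $h_v=0$, the open halves are those with $Y>Y_c$, where now

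$$
Y_c=\sqrt{h_T}\cosh\frac d2,\qquad X_c\equiv-F(Y_c)=\sqrt{h_T}\sinh\frac d2 . \tag{17}
$$

We can now match the two halves. At the top they must have equal $Y$ and, being oppositely oriented, opposite $X$. From here on, $X$ denotes the value on the true side. The matching conditions are

$$
F_+(Y)+F_-(Y)=0,\qquad X=F_-(Y),\qquad Z=\sqrt{X^2-Y^2+h_T}. \tag{18}
$$

Each $F$ is continuous and decreases strictly from $+\infty$ to $-\infty$. Hence there is exactly one root $Y>0$, which is given in Table I.

| Pieces of $F_\pm$ that meet | Root |
|---|---|
| two hyperbolas | $Y=\dfrac12\sqrt{\dfrac{\ell_++\ell_-}{\mu_++\mu_-}}$ |
| line on flank $\pm$, hyperbola on flank $\mp$ | $Y=\dfrac{a+\sqrt{a^2+\nu\ell_\mp}}{2\nu}$, with $a=\dfrac{M_\pm}{\sinh d_\pm}$ and $\nu=\coth d_\pm+\mu_\mp$ |
| two lines | $Y=\dfrac{M_-\sinh d_++M_+\sinh d_-}{\sinh(d_++d_-)}$ |

*Table I. The root of Eq. (18). Here $\ell_\pm$ is $\ell_T$ on flank $\pm$, while $\mu=h_T/\ell_T$ for a linear flank and $\mu=\coth d$ for a quartic one. A linear flank contributes its line exactly when $F_++F_->0$ at its own $Y_*$. For two linear flanks, the four combinations correspond to the four regimes of Ref. [10].*

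To see when the root gives a bounce, consider $w=h-Y^2$, which is $\kappa/3$ times the tunneling potential of Ref. [12]. It obeys $\dot w=6XY^2$ and $\dot\rho^2=1-\rho^2w$. An open half begins with $w=h_v\le0$ and $\dot\rho<0$. Then $\dot\rho$ can never vanish, and $w$ decreases along the whole glued solution. The other end must be a pole, at which $h=w<h_v$. Since $V>V_-$ on the false flank, the true half is never open.

For $V_+>0$, the false flank guarantees $Z^2>0$ and a closed false half, so the bounce always exists.

For $V_+\le0$, it exists exactly when the false half is open, that is, when the root exceeds the $Y_c$ of the false flank. By monotonicity this means $F_-(Y_c)>X_c$. The true flank is linear in this case, so by Eq. (11) the condition is

$$
M_-(x)>X_c\sinh x+Y_c\cosh x\quad\text{for some } 0<x\le d_- . \tag{19}
$$

For a Minkowski false vacuum with a linear flank, it becomes

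$$
-V(\phi)\cosh\gamma\phi>V_T\sinh^2\!\big[\gamma(\phi-\phi_+)\big]\quad\text{for some }0<\phi\le\phi_- . \tag{20}
$$

For a quartic false flank, $\phi_+$ is replaced by $\phi_+/2$. These are the exact thresholds for the gravitational quenching found by CdL in the thin-wall limit.

Next we compute the action. For any potential, Eq. (4) gives $(\rho^4)''=2-3\rho^2h$. The integrand in Eq. (3) is therefore a total derivative:

$$
S_E=-\frac{6\pi^2}{\kappa}\int dt\,(1-\rho^2h)=-\frac{2\pi^2}{\kappa}\Big[\,t+2\rho^2\dot\rho\,\Big]_{\rm ends}. \tag{21}
$$

The term $2\rho^2\dot\rho$ vanishes at a pole, so for a closed half we need only its length in $t$.

On a linear flank, $Q''=-h_0/2$ holds also while the field rests in the vacuum. Hence $Q=t-h_0t^2/4$ all the way from the pole, and $t=2Q/(1+Q')$. At the top this is

$$
t_{\rm lin}=\frac{2\cosh x}{Z\,(Z+X\cosh x+Y\sinh x)}, \tag{22}
$$

with $x$ given by Eq. (9) for $Y\le Y_*$, and $x=d$ otherwise.

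On a quartic flank, $\alpha_\eta=\alpha^2-1$ and $\beta_\eta=\beta^2-1$. It follows that $f^2$ and $g^2$ are the $\eta$-derivatives of $f^2/(1+\alpha)$ and $g^2/(1+\beta)$. Since $dt=2(f^2-g^2)\,d\eta$,

$$
t_{\rm qu}=\frac2Z\left[\frac{\cosh^2\frac d2}{Z+X+Y\tanh\frac d2}-\frac{\sinh^2\frac d2}{Z+X+Y\coth\frac d2}\right]. \tag{23}
$$

Let $t_-$ be the length of the true half. Subtracting the action of the false vacuum, we obtain

$$
\boxed{\,B=\frac{2\pi^2}{\kappa}\,\big(\bar t_+-t_-\big)\,}\tag{24}
$$

For $V_+>0$ the false vacuum has length $4/h_+$. In that case $\bar t_+=4/h_+-t_+$, where $t_+$ is Eq. (22) or (23) for the false flank, with $X\to-X$.

For $V_+\le0$ we cut off both geometries at the same large $\rho$. On a linear false flank, $Q(t)$ is a shifted copy of the function $\rho^2(t)$ of the false vacuum, and it equals $\rho^2$ outside the wall. The terms $2\rho^2\dot\rho$ cancel, and the shift gives

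$$
\bar t_+=\frac{2\cosh d_+}{Z\,(Z+X\cosh d_+-Y\sinh d_+)} . \tag{25}
$$

On a quartic false flank, let $f_\infty$ be the value of $f$ at the cutoff. Up to terms that vanish as the cutoff is removed, the open half has length $f_\infty^2-f^2-2g^2/(1+\beta)$, with $f$, $g$ and $\beta$ taken at the top. Its boundary term is $2f_\infty^2$, while flat space has $t+2\rho^2\dot\rho=3f_\infty^2$. Hence $\bar t_+=f^2+2g^2/(1+\beta)$, or

$$
\bar t_+=\frac2Z\left[\frac{\cosh^2\frac{d_+}2}{Z+X-Y\tanh\frac{d_+}2}+\frac{\sinh^2\frac{d_+}2}{Z-X+Y\coth\frac{d_+}2}\right]. \tag{26}
$$

For $V_+>0$, Eq. (26) coincides with $4/h_+-t_+$, and so does Eq. (25) if the field reaches $\phi_+$.

This completes our central result. *The potential (1), subject to (2), has at most one bounce. It exists for every $V_+>0$, and for $V_+\le0$ exactly when Eq. (19) holds. Its radius at the top is $1/Z$, its profile is given by Eqs. (6) and (13)–(15), and its action is Eq. (24), with $Y$ taken from Table I.* No transcendental equation remains to be solved.

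Let us compare with the known limits. As $\kappa\to0$, the quantities $d_\pm$, $x$ and $Y$ are of order $\sqrt\kappa$, and $Z-X$ is of order $\kappa$. For two linear flanks, Eq. (24) becomes

$$
B=\frac{\pi^2}{\kappa X^3}\,(d_++x)\Big[Y+\tfrac12X(d_+-x)\Big]. \tag{27}
$$

For a pole start, with slope ratio $c=\ell_-/\ell_+$, we have $Y=\frac12M_+(\sqrt{1+c}+1)$, $Xd_+=\frac12M_+(\sqrt{1+c}-1)$ and $x=Y/X$. This gives

$$
B=\frac{32\pi^2}{3}\,\frac{1+c}{(\sqrt{1+c}-1)^4}\,\frac{\phi_+^4}{V_T-V_+},
$$

which is the result of Duncan and Jensen [5]. For two quartic flanks, the same expansion of Eqs. (23) and (26) reproduces Eq. (24) of Ref. [8].

For the thin-wall limit we take two linear flanks and send $d_\pm\to0$ at fixed tension $\sigma$, so that $Y(d_++d_-)=\kappa\sigma/2$. The quantities $K_\pm=X\mp Yd_\pm$ then obey $K_\pm^2=Z^2-h_\pm$ and $K_--K_+=\kappa\sigma/2$. This is the junction condition, and

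$$
B=\frac{4\pi^2}{\kappa Z}\Big(\frac1{Z+K_+}-\frac1{Z+K_-}\Big).
$$

For $V_-=0$ this equals $\frac{27\pi^2\sigma^4}{2V_+^3}\big(1+\frac{3\kappa\sigma^2}{4V_+}\big)^{-2}$, in agreement with CdL [2].

Away from these limits the effect of gravity can be large. Take linear flanks with $d_\pm=\ln2$, $V_+=0$ and $V_-=-21V_T/5$. The last row of Table I gives $(X,Y,Z)=(1,\frac75,\frac15)\sqrt{h_T}$, and so $B=315\pi^2/(2\kappa^2V_T)$. This is about 18 times the flat-space action (27) of the triangle with the same vertices.

For $V_+>0$ we can also compare with the Hawking–Moss exponent $B_{HM}=24\pi^2\kappa^{-2}(V_+^{-1}-V_T^{-1})$. Choose $y_0=d$ in Eq. (5), so that $Q=\rho^2\cosh\gamma\phi$ on both flanks. Then $dQ''/dy=\frac12(h_{yy}-h)\sinh z$, and both types of flank have $h_{yy}\ge h$. Thus $Q''\ge-h_T/2$ on the flanks. By Eq. (2), the same holds in the vacua.

The function $Q$ starts from zero with slope $\cosh\gamma\phi_0$, where $\phi_0$ is the field at the center of the bubble. It therefore cannot vanish again before $t=4\cosh(\gamma\phi_0)/h_T$, and

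$$
B\le\frac{24\pi^2}{\kappa^2}\Big(\frac1{V_+}-\frac{\cosh\gamma\phi_0}{V_T}\Big)<B_{HM}. \tag{28}
$$

The first inequality is an equality for two linear flanks with pole starts. Equation (9) and Table I then give $\coth\gamma\phi_0=h_T(\ell_+^{-1}+\ell_-^{-1})$, so that

$$
B=\frac{24\pi^2}{\kappa^2}\left[\frac1{V_+}-\frac1{\sqrt{V_T^2-3\lambda^2/(2\kappa)}}\right],\qquad \frac1\lambda=\frac1{\lambda_+}+\frac1{\lambda_-}. \tag{29}
$$

Here $\lambda_\pm$ are the values of $|\partial_\phi V|$ on the two sides of the top. This is the exact correction to the Hawking–Moss exponent in this regime.

Finally we extend the solution to other shapes, following the flat-space polygon method of Ref. [9]. Let a flank be a continuous chain of segments, each with $h_{yy}=h$ and $\ell>0$. If the field enters a segment at $y_0$ with data $(\rho,X,Y)$, Eq. (5) gives

$$
Q=\rho^2+\rho X\tau-\tfrac14h_0\tau^2,\qquad P=\rho Y\tau+\tfrac14\ell_0\tau^2 .
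$$

Let the segment have width $\delta$ and slope $\ell_1$ at its upper end. The field leaves it at the unique positive root of

$$
\tfrac14\ell_1\tau^2+\rho\,(Y\cosh\delta-X\sinh\delta)\,\tau-\rho^2\sinh\delta=0 . \tag{30}
$$

The new data follow from Eq. (5). A half with $n$ segments is thus given exactly by $n$ square roots, and its length is the sum of the $\tau$'s.

This gives access to the barrier of Ref. [6]. Keep the false flank as in Eq. (1). Let the true flank be any $C^2$ function with $\ell(0)=0$, $\ell>0$ for $y>0$, and $h_{yy}\ge h$. The quadratic $V_-+\frac12m^2(\phi-\phi_-)^2$ qualifies if $m^2\ge2\kappa V_T/3$. With a linear false flank, it gives exactly the potential of Ref. [6] as $\kappa\to0$. We claim that *such a barrier has at most one bounce, and that its action is the limit of the actions of the interpolating polygons as $\delta\to0$.*

The closed true halves are pole starts with $0<y_0<d$. Each of them reaches the top. Indeed, $dP''/dy=\frac12(h_{yy}-h)\cosh z\ge0$, so $P$ increases and $\rho$ cannot vanish. Also, $X$ is bounded above after the start, which keeps $Y$ away from zero by Eq. (4). Bounces correspond to zeros of

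$$
G(y_0)=X+F_+(Y),
$$

evaluated at the top, with $Y>Y_c$ if $V_+\le0$.

We first compare the flank with its polygon. The forces $Q''$ and $P''$ in Eq. (5) are Lipschitz in $y$ for the flank, and differ from those of the polygon by $O(\delta)$. We have $\tanh z=P/Q$ and

$$
\frac Qt=1+\int_0^t\Big(1-\frac{s}{t}\Big)Q''(s)\,ds,\qquad \frac Pt=\int_0^t\Big(1-\frac{s}{t}\Big)P''(s)\,ds .
$$

The difference $e(t)$ between the two solutions for $(Q/t,P/t)$ therefore obeys $e(t)\le C\int_0^t(e+\delta)\,ds$ for some constant $C$. By Gronwall's inequality, and since $Y>0$ at the top, the values of $X$, $Y$ and $t$ there differ by $O(\delta)$, locally uniformly in $y_0$.

We next show that $G$ is monotonic, starting with the polygon. Since $h_{yy}\ge h$, the flank lies below each interpolating segment, so $\ell$ jumps upwards at the vertices. At fixed $y$, define

$$
k=\frac{\partial X/\partial y_0}{\partial Y/\partial y_0},\qquad D=(X-kY)^2+h+\ell k .
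$$

Linearizing Eq. (4) with $dy=2Y\,d\xi$ gives, within a segment,

$$
\frac{dk}{dy}=k^2-1+\frac{D}{2Y^2},\qquad
\frac{dD}{dy}=\Big(k+\frac{\ell}{2Y^2}-\frac{2(X-kY)}{Y}\Big)D . \tag{31}
$$

In the first segment, Eqs. (7)–(10) give $k=-\coth(y-y_0)$, $D=0$ and $\partial Y/\partial y_0<0$. At a vertex, $D$ changes by $k$ times the jump in $\ell$. Hence $D\le0$ and $k<-1$ persist up to the top. Moreover $k$ cannot diverge, because $dk/dy\simeq\frac32k^2>0$ when $-k$ is large. So $\partial Y/\partial y_0$ never vanishes, and lowering $y_0$ raises $Y$ and lowers $X$.

These monotonicities survive, in the weak sense, as $\delta\to0$. Different $y_0$ give different pairs $(X,Y)$, since the data at the top determine the solution. As $F_+$ is strictly decreasing, $G$ is strictly monotonic. It has at most one zero, and it changes sign there. The polygon's $G$ then has a zero converging to it, and Eq. (24) gives the convergence of $B$. This proves the claim.

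In summary, we have solved a five-parameter family of barriers with full gravitational backreaction, for de Sitter, Minkowski and anti-de Sitter false vacua. The bounce, its action and the condition for its existence are all in closed form. The exit point $\phi_0$, which sets the initial condition for inflation inside the bubble, follows from Eq. (9) or (16).

The result has three limitations. The flanks (1) differ from straight lines and pure quartics by terms of order $\kappa$, and this bending is what makes them solvable. For a quadratic flank we obtain a convergent sequence of exact solutions rather than a closed form. We have also considered only monotonic $O(4)$ symmetric bounces, so oscillating or less symmetric solutions and the prefactor $A$ remain to be studied.

---

[1] S. Coleman, Phys. Rev. D **15**, 2929 (1977).

[2] S. Coleman and F. De Luccia, Phys. Rev. D **21**, 3305 (1980).

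[3] S. Parke, Phys. Lett. B **121**, 313 (1983).

[4] S. W. Hawking and I. G. Moss, Phys. Lett. B **110**, 35 (1982).

[5] M. J. Duncan and L. G. Jensen, Phys. Lett. B **291**, 109 (1992).

[6] K. Dutta, P. M. Vaudrevange and A. Westphal, arXiv:1102.4742.

[7] T. Hamazaki, M. Sasaki, T. Tanaka and K. Yamamoto, Phys. Rev. D **53**, 2045 (1996); G. Pastras, arXiv:1102.4567.

[8] K. Dutta, C. Hector, P. M. Vaudrevange and A. Westphal, arXiv:1110.2380.

[9] V. Guada, A. Maiezza and M. Nemevšek, arXiv:1803.02227.

[10] S.-H. H. Tye, D. Wohns and Y. Zhang, arXiv:0811.3753.

[11] X. Dong and D. Harlow, arXiv:1109.0011; S. Kanno and J. Soda, arXiv:1111.0720; S. Kanno, M. Sasaki and J. Soda, arXiv:1201.2272.

[12] J. R. Espinosa, arXiv:1808.00420; J. R. Espinosa, J.-F. Fortin and J. Huertas, Phys. Rev. D **104**, 065007 (2021), arXiv:2106.15505.

[13] N. Tetradis, arXiv:2302.12132.

[14] L. J. Garay, J. J. Halliwell and G. A. Mena Marugán, Phys. Rev. D **43**, 2572 (1991).

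[15] I. Bars, S.-H. Chen and N. Turok, arXiv:1105.3606.
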